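\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\numberwithin{equation}{section}
\newtheorem{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
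\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Span}{Span}

\title{On irreducibility of modules of Whittaker type:\\ orbifolds by reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adamovi\'c, Lam, Pedi\'c Tomi\'c and Yu proved that an irreducible weak twisted module $M$ for a vertex superalgebra $V$ remains irreducible over a finite orbifold $V^G$ when its stabilizer in $G$ is trivial. They asked what happens for infinite groups. We answer this for all reductive groups. If $V$ is simple, then $M$ is irreducible over $V^G$ if and only if its stabilizer and its infinitesimal stabilizer are trivial, it satisfies a valuative criterion of properness, and it is of finite Whittaker type. These four conditions are independent, and they are sufficient for non-simple $V$ as well. For simple $V$ we also show that properness is equivalent to finite generation over $V^G$, and we determine all $V^G$--submodules of a proper module of finite Whittaker type.
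\end{abstract}

\section{Introduction}

\subsection*{Quantum Galois theory for weak modules}
Let $V$ be a vertex superalgebra, $G$ a group of automorphisms, and $M$ an irreducible weak module, possibly twisted. Put
\[
G_M=\{g\in G\mid g\circ M\cong M\}.
\]
A basic problem of orbifold theory is to decide when $M$ is irreducible over $V^G$. The first result, for ordinary modules and cyclic groups, is due to Dong and Mason \cite{DM}; see \cite{DY,MT} for general finite groups. Weak modules were treated in \cite{ALPY1} for cyclic groups, and then in the following form.

\begin{thm}[\cite{ALPY2}]\label{old}
Suppose that $\dim V$ is countable, $G$ is finite, and $M$ is $h$--twisted for a central element $h$ of $G$. If $G_M=1$, then $M$ is irreducible over $V^G$.
\end{thm}

For simple vertex algebras and finite $G$, Dong, Ren and Yang \cite{DRY1} extended this to a Schur--Weyl duality allowing any $G_M$. Tanabe \cite{T} removed the assumption that $h$ is central.

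\subsection*{Infinite groups}
For infinite groups, dualities are known when $G$ itself acts semisimply on $M$ \cite{DLM,DRY2}. In that case $G_M=G$, which is opposite to the situation of Theorem \ref{old}. Theorem \ref{old} itself fails already for $G=\C^\times$: Adamovi\'c and Pedi\'c Tomi\'c \cite{AP} showed that Whittaker modules for the Weyl vertex algebra, with $G_M=1$, are reducible over the $\C^\times$--orbifold. Question (3) in the introduction of \cite{ALPY2} asks about infinite groups. Because of this example, it is suggested there that no natural extension exists.

\subsection*{Main results of the paper}
We show that there is an extension, and that it is a necessary and sufficient criterion. Let $V$ have countable dimension. Let $G$ be a complex reductive group, not necessarily connected, acting faithfully and rationally on $V$, and let $\g$ be its Lie algebra. Let $M$ be an irreducible weak $h$--twisted module, where $h$ is \emph{any} automorphism of finite order. Three notions enter besides $G_M$.

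\begin{itemize}
\item The \emph{infinitesimal stabilizer} $\g_M$ consists of those $x\in\g$ for which some operator $\xi_x$ on $M$ satisfies $[\xi_x,Y(v,z)]=Y(xv,z)$ for all $v\in V$.
\item $M$ is \emph{proper} if the modules $g\circ M$ have no nonzero limit as $g$ tends to infinity in $G$. Limits are taken along valuations (Definition \ref{defproper}).
\item $M$ is of \emph{finite Whittaker type} if some $G$--stable space $\n$ of modes, or of limits of sums of modes, acts triangularly on $M$ with a single character $\lambda$, and either the space of Whittaker vectors is finite-dimensional or the stabilizer of $\lambda$ is finite (Definition \ref{defwh}). Ordinary modules qualify, as do the standard Whittaker modules studied in \cite{ALPY1}.
\end{itemize}

\begin{main}[cf.\ Theorem \ref{main1}]
Consider the conditions
\[
\text{\rm(a) } G_M=1,\qquad \text{\rm(b) } \g_M=0,\qquad \text{\rm(c) } M\text{ is proper},\qquad \text{\rm(d) } M\text{ is of finite Whittaker type}.
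\]
If they all hold, then $M$ is irreducible over $V^G$. If $V$ is simple, the converse is true.
\end{main}

The second result describes what happens when (a) or (b) fails.

\begin{main}[cf.\ Corollary \ref{fg} and Theorem \ref{main2}]
Let $V$ be simple. Then $M$ is finitely generated over $V^G$ if and only if it is proper. Suppose that $M$ is proper and of finite Whittaker type. Then $G_M$ is finite, and $\cD=\End_{V^G}(M)$ is a crossed product of $G_M$ with a twisted enveloping algebra of $\g_M$. The map $I\mapsto IM$ is a bijection from the right ideals of $\cD$ onto the $V^G$--submodules of $M$.
\end{main}

\subsection*{Finite vs.\ reductive groups}
\begin{itemize}
\item For finite $G$, conditions (b), (c) and (d) always hold. So Main Theorem 1 contains Theorem \ref{old}.
\item Conditions (a), (b) and (c) say that the orbit map $g\mapsto g\circ M$ is injective, unramified and proper. For algebraic varieties these properties characterize closed immersions, so one may hope that they suffice for all weak modules. This is false (Theorem \ref{counter}). In fact none of (a)--(d) follows from the other three, and reductivity cannot be omitted (Remark \ref{sharp}).
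\item The necessity of (d) is formal, and it uses limits of sums of modes. In the applications $\n$ is spanned by modes, and (d) is easy to check. A Whittaker function whose orbit is closed and has finite stabilizer gives (c) as well (Corollary \ref{practical}).
\item The example of \cite{AP} with $\bm\lambda,\bm\mu\neq0$ satisfies (a), (c) and (d), but not (b). There $\cD$ is a polynomial ring in one variable, and its maximal ideals give the irreducible quotients found in \cite{AP}.
\end{itemize}

The module $\cM$ used below is the algebraic version of the sum $\bigoplus_g g\circ M$ in \cite{ALPY1,ALPY2}. The combination of density and averaging comes from \cite{DLM,DRY1}. Theorem \ref{proper} is modelled on the finite generation criteria of Bieri, Neumann and Strebel \cite{BS,BNS}, which correspond to tori, and its proof adapts Chevalley's construction of valuation rings. Lemma \ref{key} uses the idea of a compressible module \cite{Z}. Section \ref{secsub} follows the pattern of Fuller's theorem \cite{F}.

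\subsection*{Organization of the paper}
Section 2 introduces the family $\cM$ of all conjugates of $M$. Section 3 relates properness to finite generation. The criterion is proved in Section 4, and submodules are described in Section 5. Section 6 treats orbifolds of the Heisenberg vertex algebra. Section 7 shows that (d) cannot be dropped.

\section{Basics}

Vertex superalgebras and weak twisted modules are defined as in \cite[Section 2]{ALPY2}. In particular, modules need not be $\Z_2$--graded. Throughout, $V$ has countable dimension and translation operator $\partial$. We call $V$ \emph{simple} if $0$ and $V$ are its only subspaces stable under $\partial$ and all modes.

The group $G$ is a linear algebraic group acting faithfully by automorphisms, and $V$ is a union of finite-dimensional algebraic representations of $G$. Reductivity is assumed only where stated. We fix an automorphism $h$ of order $T$ and an irreducible weak $h$--twisted module $M$, with modes $v_n$, $n\in\frac1T\Z$. The conjugate $g\circ M$ is the space $M$ with $v_n$ acting as $(g^{-1}v)_n$. Submodules and homomorphisms always refer to the action of the modes, so no relation between $h$ and $G$ is needed.

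An irreducible module of countable dimension over a $\C$--algebra has only scalar endomorphisms. This applies to $M$. We use the \emph{density theorem} in the following form: if $P$ is an irreducible module over an algebra over a field $k$, with endomorphism ring $k$, and $U$ is a $k$--vector space, then the submodules of $P\otimes_kU$ are the spaces $P\otimes_kU'$ with $U'\subset U$.

Put $R=\C[G]$, and regard $\cM=M\otimes R$ as the space of regular maps $\mu:G\to M$. Define
\begin{equation}
(v_n\mu)(g)=(g^{-1}v)_n\mu(g),\qquad (k\mu)(g)=\mu(k^{-1}g)\qquad(v\in V,\ g,k\in G).
\end{equation}
Then $kv_nk^{-1}=(kv)_n$, and the modes commute with $R$. The space $\cM^G$ of constant functions is identified with $M$, as a $V^G$--module. The following lemma is a version for families of a lemma in \cite{DRY1,T}.

\begin{lemma}\label{modes}
On any finite-dimensional subspace of $\cM$, a product of modes agrees with a finite sum of modes.
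\end{lemma}

\begin{proof}
For $u,v\in V$, $\mu\in\cM$ and all large integers $l,c$ we have
\begin{gather}
\Phi(z_1,z_2):=(z_1-z_2)^lY(u,z_1)Y(v,z_2)\mu\in(z_1z_2)^{-c}\cM[[z_1^{1/T},z_2^{1/T}]],\label{loc}\\
\Phi(z_2+z_0,z_2)=z_0^lY(Y(u,z_0)v,z_2)\mu.\label{ass}
\end{gather}
For $M$ in place of $\cM$, these are weak commutativity and weak associativity \cite{Li}. The integers $l,c$ can be chosen uniformly on finite-dimensional subspaces. Since $Gu$, $Gv$ and $\mu(G)$ span such subspaces, the formulas hold in $\cM$.

Write $\Phi=\sum\Phi_{p,q}z_1^pz_2^q$. By \eqref{ass},
\[
\sum_{-c\le p\le q+c}\binom pk\Phi_{p,q-p}=(u_{l-1-k}v)_{k-q-1}\mu\qquad(k\ge0).
\]
This is a Vandermonde system. So each $\Phi_{p,q}$ is a finite sum of modes applied to $\mu$, with coefficients depending on $\mu$ only through $l$ and $c$. By \eqref{loc}, the same is true of $u_mv_n\mu$. Induction on the number of factors finishes the proof.
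\end{proof}

Let $A$ be the set of operators on $\cM$ that agree with a finite sum of modes on each finite-dimensional subspace. By Lemma \ref{modes}, $A$ is an algebra. It commutes with $R$ and is normalized by $G$.

For every commutative $R$--algebra $S$, the algebra $A$ acts on $\cM\otimes_RS=M\otimes S$, with the same submodules and homomorphisms as the modes. In particular, $a\in A$ induces an operator $\bar a$ on $M$ through the evaluation $\ev:\cM\to M$ at $1\in G$, and
\[
(a\mu)(g)=\overline{g^{-1}ag}\;\mu(g).
\]
For $w\in M$, the notation $aw$ always refers to the constant function $w\in\cM$. We call a submodule or a homomorphism \emph{equivariant} if it respects both $A$ and $G$.

\begin{lemma}\label{AR}
The subspaces of $\cM\otimes_RS$ stable under $A$ and $R$ are the spaces $M\otimes I$, where $I$ is an $R$--submodule of $S$. Consequently:
\begin{itemize}
\item[(1)] $R\cdot Aw=\cM$ for $0\ne w\in M$;
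\item[(2)] $\cM$ is the only nonzero equivariant submodule of $\cM$ stable under $R$;
\item[(3)] if $S$ is a field, then $\cM\otimes_RS$ is irreducible over $A\otimes S$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $g^{-1}v=\sum_if_i(g)v^i$. Multiplying the mode $v^i_n$ on $\cM$ by the function $g\mapsto f_i(g^{-1})$ and summing over $i$ gives the operator $v_n\otimes1$. So a subspace stable under $A$ and $R$ is stable under all $v_n\otimes1$. Now apply the density theorem.
\end{proof}

\begin{lemma}\label{inv}
Let $G$ be reductive and $n\geq1$.
\begin{itemize}
\item[(1)] Every $V^G$--submodule $S$ of $M^n$ satisfies $S=(AS)^G$.
\item[(2)] If $V$ is simple, then $X\mapsto X^G$ is an isomorphism from the lattice of equivariant submodules of $\cM^n$ onto the lattice of $V^G$--submodules of $M^n$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The space $AS$ is spanned by the vectors $v_js$ with $s\in S$. Each map $v\mapsto v_js$ commutes with $G$, hence with the projection onto invariants.

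(2) If $X^G=X'^G$, then $(X+X')/X$ and $(X+X')/X'$ have no invariants. So it suffices to show that $\cN^G\ne0$ for each nonzero equivariant subquotient $\cN$ of $\cM^n$.

We argue as in \cite[Section 4]{DRY2}. Consider the map
\[
V\otimes\cN\to\cN((z^{1/T})),\qquad v\otimes\nu\mapsto Y(v,z)\nu.
\]
Its kernel is stable under $\partial\otimes1$ and, by \eqref{loc} and \eqref{ass}, under all $u_j\otimes1$. By density, the kernel is $V\otimes\cN'$ for some $\cN'$. Since $Y(\mathbf1,z)=1$, we have $\cN'=0$. So the map is injective, and likewise with $V$ in place of $\cN$.

It follows that the set of irreducible representations of $G$ occurring in $V$ is closed under taking constituents of tensor products. It is also closed under duals. Indeed, a nonzero subrepresentation $U\subset V$ generates an ideal spanned by the vectors $v_j\partial^ku$, $u\in U$. This ideal contains $\mathbf1$, so $(V\otimes U)^G\ne0$. As the action is faithful, every irreducible representation of $G$ occurs in $V$. Hence $(V\otimes\cN)^G\ne0$, and injectivity gives $\cN^G\ne0$.
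\end{proof}

Let $\cD$ be the algebra of equivariant endomorphisms of $\cM$. For $k\in G_M$, choose an invertible operator $\phi_k$ on $M$ with $\phi_kv_n=(kv)_n\phi_k$. Choose the operators $\xi_x$, $x\in\g_M$, to depend linearly on $x$. These operators extend to elements of $\cD$ by
\begin{equation}\label{phixi}
(\phi_k\mu)(g)=\phi_k\big(\mu(gk)\big),\qquad
(\xi_x\mu)(g)=\xi_x\big(\mu(g)\big)+\tfrac{d}{dt}\mu(ge^{tx})\big|_{t=0}.
\end{equation}
By Schur's lemma, $\phi_k\phi_l\in\C^\times\phi_{kl}$, and both $[\xi_x,\xi_y]-\xi_{[x,y]}$ and $\phi_k\xi_x\phi_k^{-1}-\xi_{\mathrm{Ad}(k)x}$ are scalars.

\section{On finite generation of the family of conjugate modules}

Let $G^\circ$ be the identity component of $G$, and put $K=\C(G^\circ)$ and $M_K=\cM\otimes_RK$. All subrings of $K$ are assumed to contain $\C$. Fix $0\ne w\in M$. For a subring $\cO\subset K$, let $L_\cO\subset M_K$ be the $\cO$--span of the functions $g\mapsto(g^{-1}v)_nw$.

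\begin{defn}\label{defproper}
If $\cO$ is a valuation ring of $K$ with maximal ideal $\mathfrak p$, the \emph{limit} of the conjugates of $M$ along $\cO$ is $L_\cO/\mathfrak pL_\cO$. The module $M$ is \emph{proper} if this limit is zero whenever $\cO\not\supset\C[G^\circ]$.
\end{defn}

If $\cO\supset\C[G^\circ]$, then the limit is the conjugate of $M$ by a point of $G$ over $\cO/\mathfrak p$, by Lemma \ref{AR}. So properness says that these are the only nonzero limits. The next theorem shows that it does not depend on $w$.

\begin{thm}\label{proper}
$M$ is proper if and only if $\cM$ is finitely generated over $A$.
\end{thm}

\begin{proof}
The module $\cM$ is the direct sum of finitely many translates of $M\otimes\C[G^\circ]$, so we may assume that $G$ is connected. Put $Q=Aw$, so that $L_\cO=\cO Q$. Call a subring $\cO\subset K$ \emph{good} if $\cO\fa Q$ is stable under $R$ for some nonzero finite-dimensional subspace $\fa\subset K$. If $f_1,\dots,f_r$ generate the algebra $R$, this stability is equivalent to
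\begin{equation}\label{good}
f_j\fa w\subset\cO\fa Q\qquad(1\le j\le r).
\end{equation}
A subring containing a good subring is good. We make three observations.

\emph{(i) $\C$ is good if and only if $\cM$ is finitely generated.} If $\cM=RQ$ is finitely generated, then $\cM=\fa Q$ for some $\fa$. Conversely, let $\fa Q$ be stable under $R$. Clearing denominators, we may assume $\fa\subset R$. Since $Q$ is $G$--stable, we may then replace $\fa$ by the span of its translates. Now $\fa Q=\cM$ by Lemma \ref{AR}(2).

\emph{(ii) If $\cO[u]$ and $\cO[u^{-1}]$ are good, so is $\cO$.} Let $\fa_1,\fa_2$ be subspaces that work for these two rings. Then $\fa=\fa_1\fa_2$ works for both. Put $L=\cO\fa Q$. By \eqref{good} there is an $n$ such that, for all $j$,
\[
f_jL\subset\sum_{i=0}^nu^iL\qquad\text{and}\qquad f_jL\subset\sum_{i=0}^nu^{-i}L.
\]
Apply the first inclusion to $u^iL$ for $-n\le i\le0$, and the second for $0\le i\le n$. It follows that $\sum_{|i|\le n}u^iL$ is stable under $R$. Thus $\cO$ is good.

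\emph{(iii) Let $\cO$ be a valuation ring and $\cO'=\{c\in K\mid c\,\cO Q\subset\cO Q\}$. Then $\cO$ is good if and only if $R\subset\cO'$, and the limit along $\cO$ is zero if and only if $\cO'\ne\cO$.} Both statements hold because finitely generated fractional ideals of $\cO$ are principal. For the second, the limit vanishes exactly when $w\in\pi\cO Q$ for some $0\neq\pi\in\mathfrak p$, that is, when some $\pi^{-1}$ lies in $\cO'$.

Suppose that $\cM$ is finitely generated. Then every valuation ring $\cO$ is good. If $\cO\not\supset R$, then $\cO'\ne\cO$, and the limit is zero.

Suppose that $\cM$ is not finitely generated. Condition \eqref{good} involves only finitely many elements of $\cO$. By (i) and Zorn's lemma, there is a subring $\cO$ that is maximal among those that are not good. By (ii), it is a valuation ring of $K$. It does not contain $R$, since $R$ is good. As $\cO'Q=\cO Q$, the ring $\cO'$ is not good either, so $\cO'=\cO$. The limit along $\cO$ is therefore nonzero.
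\end{proof}

Combining this with Lemma \ref{inv}(2), we obtain:

\begin{coro}\label{fg}
If $V$ is simple and $G$ is reductive, then $M$ is finitely generated over $V^G$ if and only if $M$ is proper.
\end{coro}

\section{Main result}

\begin{defn}\label{defwh}
A \emph{Whittaker datum} for $M$ consists of a $G$--stable subspace $\n\subset A$, a linear form $\lambda$ on $\n$, and a basis $m_1,m_2,\dots$ of $M$ such that
\[
(\bar a-\lambda(a))m_i\in\Span\{m_1,\dots,m_{i-1}\}\qquad(a\in\n,\ i\geq1).
\]
Put
\[
W=\{m\in M\mid\bar am=\lambda(a)m\ \ \forall a\in\n\},\qquad
G_\lambda=\{g\in G\mid\lambda(g^{-1}ag)=\lambda(a)\ \ \forall a\in\n\}.
\]
We say that $M$ is of \emph{finite Whittaker type} if it has a Whittaker datum for which $\dim W<\infty$ or $G_\lambda$ is finite.
\end{defn}

If $G$ is finite, one can take $\n=0$.

\begin{thm}\label{main1}
Let $G$ be reductive. Suppose that
\begin{center}
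{\rm(a)} $G_M=1$,\quad {\rm(b)} $\g_M=0$,\quad {\rm(c)} $M$ is proper,\quad {\rm(d)} $M$ is of finite Whittaker type.
\end{center}
Then $M$ is irreducible over $V^G$. Conversely, if $V$ is simple and $M$ is irreducible over $V^G$, then {\rm(a)--(d)} hold.
\end{thm}

The proof rests on three lemmas. \emph{In these lemmas we assume {\rm(c)} and {\rm(d)} only.} Thus $\cM$ is finitely generated over $A$, by Theorem \ref{proper}.

For $a\in\n$ put $f_a(g)=\lambda(g^{-1}ag)$. In $\cM$ we have $am_1=f_am_1$, so $f_a\in R$. More generally,
\begin{equation}\label{tri}
(a-f_a)m_i\in\sum_{j<i}Rm_j .
\end{equation}
The functions $f_a$ span a $G$--stable space, and their common level sets are the cosets $gG_\lambda$. Let $R_\lambda\subset R$ be the subalgebra they generate. The only eigenvalue of $a$ on $g\circ M$ is $f_a(g)$, so $G_M\subset G_\lambda$.

\begin{lemma}\label{D}
Let $x_1,\dots,x_r$ be a basis of $\g_M$.
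\begin{itemize}
\item[(1)] $G_M$ is finite, and the elements $\xi_{x_1}^{n_1}\cdots\xi_{x_r}^{n_r}\phi_k$, with $n_i\ge0$ and $k\in G_M$, form a basis of $\cD$.
\item[(2)] The elements of $\cD$ commuting with $R_\lambda$ form the semisimple algebra $\cD_0=\bigoplus_{k\in G_M}\C\phi_k$.
\item[(3)] Let $\Omega\supset\C$ be a field. For $g\in G(\Omega)$ put $M_g=\cM\otimes_{R,g}\Omega$. If $M_g\cong M_{g'}$ over $A\otimes\Omega$, then $g^{-1}g'\in G_M$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $d\mapsto\ev\circ d$ identifies $\cD$ with $\cH=\Hom_A(\cM,M)$. Its inverse sends $\varphi$ to the map $d$ given by $(d\mu)(g)=\varphi(g^{-1}\mu)$. Make $\cH$ an $R$--module by $(f\varphi)(\mu)=\varphi(f\mu)$. For an ideal $J$, write $\cH[J]$ for the subspace killed by $J$. Let $\fb$ be the ideal generated by all $f_a-\lambda(a)$, and let $\fm$ be the maximal ideal of $1\in G$.

(1) By Lemma \ref{AR}(1), $\cM$ is generated by finitely many vectors $r_1m_1,\dots,r_pm_1$ with $r_j\in R$. Evaluation at these vectors embeds $\cH$ in $M^p$ and turns the action of $f_a$ into that of $\bar a$. Hence every element of $\cH$ is killed by a power of $\fb$, and $\cH[\fb]$ embeds in $W^p$.

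If $\dim W<\infty$, then each $\cH[\fb^n]$ is finite-dimensional, because $\fb$ is finitely generated. If $G_\lambda$ is finite, then each $R/\fb^n$ is finite-dimensional. In both cases $R$ acts locally finitely, so $\cH=\bigoplus_{g\in G}\cH_g$ is the sum of its generalized eigenspaces. The eigenspace at $g$ is $\Hom_A(g\circ M,M)$. Thus $\cH_g=0$ for $g\notin G_M$. For $k\in G_M$ we have $\cH_k=\cH_1\phi_k$.

Since $G_M\subset G_\lambda$, each $\phi_k$ commutes with $R_\lambda$. So the linearly independent elements $\ev\,\phi_k$ lie in $\cH[\fb]$. In both cases it follows that $G_M$ is finite.

It remains to find a basis of $\cH_1=\bigcup_n\cH[\fm^{n+1}]$. We have $\cH[\fm]=\C\,\ev$. For $\varphi\in\cH[\fm^{n+1}]$ and $f_i\in\fm$, write
\[
f_1\cdots f_n\varphi=\sigma(df_1,\dots,df_n)\,\ev .
\]
This defines a symmetric tensor $\sigma\in\g^{\otimes n}$, the \emph{symbol} of $\varphi$. It vanishes exactly when $\varphi\in\cH[\fm^n]$.

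For $n=1$, put $x=\sigma$ and $\xi=\varphi|_M$. Then $\varphi(fm)=f(1)\xi m+x(f)m$. The $A$--linearity of $\varphi$ now reads $[\xi,v_j]=(xv)_j$, so $x\in\g_M$. For general $n$, apply this to $f_2\cdots f_n\varphi$. It gives $\sigma\in\g_M\otimes\g^{\otimes(n-1)}$, and hence $\sigma\in S^n\g_M$ by symmetry.

On the other hand, by \eqref{phixi} the symbol of $\ev\,\xi_{x_1}^{n_1}\cdots\xi_{x_r}^{n_r}$ is a nonzero multiple of $x_1^{n_1}\cdots x_r^{n_r}$. So these elements form a basis of $\cH_1$.

(2) If $d$ commutes with $R_\lambda$, then $\ev\,d\in\cH[\fb]$. The space $\cH[\fb]$ is stable under $R$ and under composition with the $\phi_k$. So it suffices to show that $\cH[\fb]\cap\cH_1=\C\,\ev$.

Otherwise this intersection contains $\ev\,\xi_x$ for some $x\ne0$. Then $x(f_a)=0$ for all $a$. Since the span of the $f_a$ is $G$--stable, the left-invariant vector field of $x$ kills every $f_a$. Therefore $G_\lambda\supset\exp(\C x)$ is infinite. Moreover all powers of $\xi_x$ commute with $R_\lambda$, so $\cH[\fb]$ and $W$ are infinite-dimensional. This contradicts (d).

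Finally, $\cD_0$ is a twisted group algebra of a finite group, so it is semisimple.

(3) Replacing $v$ by $gv\in V\otimes\Omega$ in the intertwining relation gives $M_{g^{-1}g'}\cong M\otimes\Omega$. The composite $\cM\to M_{g^{-1}g'}\to M\otimes\Omega$ is a nonzero element of $\Hom_A(\cM,M\otimes\Omega)$. This space equals $\cH\otimes\Omega$, by finite generation. Each $f\in R$ acts on the composite by $f(g^{-1}g')$. By the proof of (1), $g^{-1}g'\in G_M$.
\end{proof}

The next lemma is the main step. We use Posner's theorem \cite[13.6.5]{MR} in this form: a domain satisfying a polynomial identity becomes a division ring when its nonzero central elements are inverted.

\begin{lemma}\label{key}
Every equivariant submodule $X\subset\cM$ stable under $R_\lambda$ equals $e\cM$ for an idempotent $e\in\cD_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction.} We shall prove the following claim for $X\ne0$:
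\begin{equation}\label{claim}
\Hom_{A\otimes R_\lambda}(\cM,X)\ne0 .
\end{equation}
Assume this. The space in \eqref{claim} is a rational $G$--module, since $\cM$ is generated by a finite-dimensional $G$--stable subspace. It has a compatible action of $R$ by precomposition. By the fundamental theorem on Hopf modules \cite[4.1.1]{S}, it is generated over $R$ by its invariants. So every $X\ne0$ contains $d\cM$ for some $0\ne d\in\cD_0$.

The right ideal $\{d\in\cD_0\mid d\cM\subset X\}$ equals $e\cD_0$ for an idempotent $e$. Then $(1-e)X\subset X$ is again equivariant and $R_\lambda$--stable. If $d\in\cD_0$ and $d\cM\subset(1-e)X$, then $d=ed=0$. Hence $(1-e)X=0$ and $X=e\cM$.

To prove \eqref{claim}, choose a minimal set of components of $G$ that supports a nonzero element of $X$. After translating, we may assume that it contains $G^\circ$. The elements of $X$ supported on this set restrict injectively to $G^\circ$. This gives a nonzero $A\otimes R_\lambda$--submodule $X'\subset M_K$ that embeds in $X$.

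Let $E\subset K$ be the field generated by the image of $R_\lambda$, and put $B=A\otimes E$. Since $\cM$ is finitely generated, we can clear denominators. So it suffices to find a nonzero $A\otimes R_\lambda$--linear map $\cM\to EX'$.

\emph{Step 2: the case where $G_\lambda$ is finite.} Here $K/E$ is finite, with a basis $c_1,\dots,c_n$ say. By Lemma \ref{AR}(3), $M_K$ is finitely generated over $B$, so it has a maximal submodule $P$. The intersection $\bigcap_ic_i^{-1}P$ is stable under $K$, so it is zero. Hence $M_K$ is semisimple over $B$, and it has a projection onto $EX'$. The image of $\cM$ spans $M_K$ over $E$, so this projection gives the required map.

From now on let $\dim W<\infty$. Let $\Omega$ be an algebraic closure of $K$, and let $\gamma\in G(\Omega)$ be the generic point of $G^\circ$. Thus $M_\gamma=M_K\otimes_K\Omega$. The joint kernel in $M_\gamma$ of the elements $a-f_a\in B$ is $W_\Omega=W\otimes\Omega$. By \eqref{tri}, every nonzero $B$--submodule of $M_\gamma$ meets $W_\Omega$ nontrivially.

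\emph{Step 3: an irreducible module.} Choose a nonzero $B$--submodule $X''\subset EX'$ for which the $\Omega$--span $Z$ of $X''\cap W_\Omega$ has minimal dimension. Choose $u\in B$ such that $Z'=uZ$ is nonzero and of minimal dimension. Multiplying $u$ on the left by suitable elements $a-f_a$, we may assume that $Z'\subset W_\Omega$.

By minimality, each element of $B$ is zero or injective on $Z'$. So all nonzero vectors of $Z'$ have the same annihilator $J\subset B$. The space $Z'$ is spanned by vectors of $X''$; fix such a vector $z_0\ne0$. Let
\[
\Gamma=\{b|_{Z'}\mid b\in B,\ bZ'\subset Z'\}\subset\End_\Omega(Z').
\]
This ring is a domain, and it satisfies a polynomial identity. Let $C\supset E$ be its center.

We claim that every left ideal $J'\supsetneq J$ contains an element inducing a nonzero element of $C$. By the choice of $X''$, the set $J'z_0\cap W_\Omega$ spans $Z$. So there is a $b\in J'$ with $bz_0\in W_\Omega$ and $ubz_0\ne0$. Then $(a-f_a)b\in J$ for all $a\in\n$, so $bZ'\subset W_\Omega$. As $bZ'$ is spanned by vectors of $X''$, we get $bZ'\subset Z$. Hence $ub\in J'$ induces a nonzero element of $\Gamma$. By Posner's theorem, a left multiple of it is nonzero and central. This proves the claim.

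Let $z\in Z'$ be a common eigenvector of $C$. The eigenvalue embeds $C$ in $\Omega$ over $E$, and $Bz$ is stable under the scalars in $C$. Let $C'\subset\Omega$ be the fraction field of $C$, and put $P=C'\cdot Bz$. By the claim, every nonzero $A\otimes C'$--submodule of $P$ contains $z$. So $P$ is irreducible over $A\otimes C'$.

\emph{Step 4: descent.} Evaluation at $z$ embeds $\Hom_{A\otimes C'}(P,M_\gamma)$ in $W_\Omega$. So this nonzero space is finite-dimensional over $\Omega$. A maximal subfield $\Delta$ of the division ring $\End_{A\otimes C'}(P)$ acts on it and has a common eigenvector $\iota$. The eigenvalue embeds $\Delta$ in $\Omega$ over $C'$, and $\iota$ is then $\Delta$--linear.

Since $\End_{A\otimes\Delta}(P)=\Delta$, the module $P\otimes_\Delta\Omega$ is irreducible over $A\otimes\Omega$, by density. Hence $\iota$ induces an isomorphism
\[
P\otimes_\Delta\Omega\cong M_\gamma .
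\]
For $\tau\in\Aut(\Omega/\Delta)$, the left side has a $\tau$--semilinear automorphism commuting with $A$. Therefore $M_{\tau\gamma}\cong M_\gamma$. By Lemma \ref{D}, $\tau\gamma$ lies in the finite set $\gamma G_M$. It follows that $K$ is algebraic over $\Delta$, so $\Delta'=\Delta K$ is a finite extension of $\Delta$.

Now $P\otimes_\Delta\Delta'$ is a nonzero $A\otimes K$--submodule of $M_\gamma$, which is a direct sum of copies of $M_K$. So it contains a copy of $M_K$. As an $A\otimes C'$--module, it is a direct sum of copies of $P$. We obtain a nonzero $A\otimes R_\lambda$--linear map $\cM\to P$. After multiplication by an element of $C$, its image lies in $Bz\cong B/J\cong Bz_0\subset EX'$. This proves \eqref{claim}.
\end{proof}

We regard elements of $\cD^n$ as maps $\cM\to\cM^n$. Put $Q_0=0$ and $Q_i=A\cdot(m_1,\dots,m_i)\subset\cM^i$.

\begin{lemma}\label{split}
\begin{itemize}
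\item[(1)] The projection $Q_i\to Q_{i-1}$ splits equivariantly. Its kernel is $e_i\cM$ for an idempotent $e_i\in\cD_0$.
\item[(2)] If $G$ is reductive, then every $V^G$--submodule of $M^n$ equals $IM$ for some right $\cD$--submodule $I\subset\cD^n$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The kernel is $Jm_i$, where $J\subset A$ is the annihilator of $m_1,\dots,m_{i-1}\in\cM$. It is equivariant. Let $b\in J$ and $a\in\n$. Since $b$ is $R$--linear, \eqref{tri} gives $ba\in J$ and $f_a\,bm_i=(ba)m_i$. So $Jm_i$ is stable under $R_\lambda$, and it equals $e_i\cM$ by Lemma \ref{key}. The map $(\mu_1,\dots,\mu_i)\mapsto e_i\mu_i$ is a retraction of $Q_i$ onto this kernel.

(2) By (1), $Q_i$ is an equivariant quotient of $\cM^i$. The components of a vector $s\in M^n$ are linear combinations of $m_1,\dots,m_i$ for some $i$. So $As$ is an equivariant quotient of $Q_i$, and hence a sum of images of elements of $\cD^n$. Thus, for a $V^G$--submodule $S$, we have $AS=I\cM$ for some $I$. By Lemma \ref{inv}(1) and reductivity, $S=(I\cM)^G=IM$.
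\end{proof}

\noindent\textbf{Proof of Theorem \ref{main1}.}
Assume (a)--(d). Then $\cD=\C$ by Lemma \ref{D}. By Lemma \ref{split}(2), the only $V^G$--submodules of $M$ are $0$ and $M$.

Conversely, let $V$ be simple and $M$ irreducible over $V^G$. By Lemma \ref{inv}(2), $\cM$ has no equivariant submodules except $0$ and $\cM$. So $\cM=Aw$ for $0\ne w\in M$, and (c) follows from Theorem \ref{proper}. Schur's lemma gives $\cD=\C$. The operators \eqref{phixi} with $k\ne1$ or $x\ne0$ do not commute with $R$, so they are not scalars. This gives (a) and (b).

Let $m_1,m_2,\dots$ be any basis of $M$. A proper equivariant submodule of $\cM^i$ is killed by a nonzero equivariant map $\cM^i\to\cM$, and such a map is given by $i$ scalars. Since the $m_j$ are linearly independent, $A\cdot(m_1,\dots,m_i)=\cM^i$. So multiplication by any $f\in R$ agrees with an element of $A$ on $\sum_{j\le i}Rm_j$, for every $i$. Therefore $R\subset A$. Taking $\n=R$ and $\lambda(f)=f(1)$ gives a Whittaker datum with $G_\lambda=1$. This proves (d). \qed

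\medskip
The criterion simplifies in two common situations.

\begin{coro}\label{practical}
\begin{itemize}
\item[(1)] Suppose that $M$ has a Whittaker datum with $G_\lambda$ finite, and that $G\lambda$ is a closed orbit in a finite-dimensional rational subrepresentation of $\n^*$. Then {\rm(c)} and {\rm(d)} hold. If moreover $G_\lambda=1$, then {\rm(a)} holds.
\item[(2)] Let $V$ be a vertex operator superalgebra, let $G$ and $h$ fix the conformal vector, and let $M$ be ordinary. Then {\rm(d)} holds, and {\rm(c)} implies {\rm(b)}.
\end{itemize}
\end{coro}

\begin{proof}
(1) Here $R_\lambda$ is the coordinate ring of the orbit $G/G_\lambda$, so $R$ is finite over $R_\lambda$. Since $Am_1$ is stable under $R_\lambda$, the module $\cM=R\cdot Am_1$ is finitely generated. The last statement follows from $G_M\subset G_\lambda$.

(2) Let $\n$ be spanned by the modes that lower weights, and take $\lambda=0$. Then $W$ is the lowest weight space, which is finite-dimensional. We have $R_\lambda=\C$. So if (c) holds, then $\cD=\cD_0$ by Lemma \ref{D}, and $\g_M=0$.
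\end{proof}

\section{On submodules of certain $V^G$--modules}\label{secsub}

\begin{thm}\label{main2}
Let $V$ be simple and $G$ reductive. Let $M$ be proper and of finite Whittaker type, so that $\cD$ has the basis given in Lemma \ref{D}.
\begin{itemize}
\item[(1)] For each $n$, the map $I\mapsto IM$ is a lattice isomorphism from the right $\cD$--submodules of $\cD^n$ onto the $V^G$--submodules of $M^n$.
\item[(2)] For right ideals $I,I'$ of $\cD$,
\[
\Hom_{V^G}(M/IM,\,M/I'M)\cong\Hom_\cD(\cD/I,\,\cD/I').
\]
In particular $\End_{V^G}(M)=\cD$, and the irreducible quotients of $M$ correspond bijectively to the irreducible right $\cD$--modules, up to isomorphism.
\item[(3)] If $\g_M=0$, then $M$ is a finite direct sum of irreducible $V^G$--modules. Otherwise it has infinite length.
\end{itemize}
\end{thm}

\begin{proof}
(1) Surjectivity is Lemma \ref{split}(2). Say that a module has the \emph{lifting property} if every equivariant map from it to an equivariant quotient of some $\cM^r$ lifts equivariantly to $\cM^r$. We show that $\cM$ has this property.

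First, $Q_1=Am_1$ has it. Given $\psi:Q_1\to\cM^r/X$, reductivity lets us lift the invariant vector $\psi(m_1)$ to some $s\in M^r$. For large $i$ there is an equivariant map $Q_i\to\cM^r$ sending $(m_1,\dots,m_i)$ to $s$. It lifts the composite of $\psi$ with $Q_i\to Q_1$. Now compose it with a section $Q_1\to Q_i$, which exists by Lemma \ref{split}(1).

Next, let $U$ be a finite-dimensional representation of $G$. Sending $\mu\otimes u$ to the function $g\mapsto\mu(g)\otimes g^{-1}u$ gives an isomorphism $\cM\otimes U\cong\cM^{\dim U}$ that respects $A$, $R$ and $G$. Maps $Q_1\otimes U\to\cN$ correspond to maps $Q_1\to\cN\otimes U^*$. So $Q_1\otimes U$ has the lifting property too.

Since $\cM=RQ_1$ is finitely generated, we can choose $U\subset R$ so that the multiplication map $Q_1\otimes U\to\cM$ is onto. This map respects $A$, $R_\lambda$ and $G$. By Lemma \ref{key}, $\cM$ is semisimple under their joint action, and hence so is $Q_1\otimes U\subset\cM^{\dim U}$. Thus the map splits, and $\cM$ has the lifting property.

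Now suppose that $d\in\cD^n$ and $dM\subset IM$. By Lemma \ref{inv}(2), $d\cM\subset I\cM$. By finite generation, $d\cM\subset d_1\cM+\dots+d_r\cM$ for some $d_j\in I$. Lifting $d$ to $\cM^r$ gives $d\in\sum_jd_j\cD\subset I$. So $IM$ determines $I$, and (1) follows.

(2) By taking graphs, maps $M/IM\to M/I'M$ correspond to the submodules $S\subset M^2$ that contain $IM\oplus I'M$ and satisfy
\[
S+(0\oplus M)=M^2,\qquad S\cap(0\oplus M)=0\oplus I'M.
\]
The same description holds over $\cD$, and (1) with $n=2$ matches the two. The map $\cD/I\to\cD/I'$ given by left multiplication by $d$ corresponds to the map induced by $d$ on $M$.

(3) If $\g_M=0$, then $\cD=\cD_0$ is finite-dimensional and semisimple. If $0\ne x\in\g_M$, then the right ideals $\xi_x^n\cD$ decrease strictly, by Lemma \ref{D}(1).
\end{proof}

\section{Application to orbifolds of the Heisenberg vertex algebra}

Let $M(1)$ be the Heisenberg vertex algebra of a finite-dimensional nondegenerate quadratic space $\h$, and let $G\subset O(\h)$ be a closed subgroup. On an irreducible weak module, each $a(0)$, $a\in\h$, acts by the scalar $(\lambda_0,a)$ for some $\lambda_0\in\h$.

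For $\bm\lambda=(\lambda_0,\dots,\lambda_r)\in\h^{r+1}$, let $M(1,\bm\lambda)$ be the standard Whittaker module. It is irreducible, and it is freely generated under the negative modes by a vector $w$ with $a(n)w=(\lambda_n,a)w$ for $n\ge0$, where $\lambda_n=0$ for $n>r$. The next result extends \cite[Theorem 7.1]{ALPY2} from finite groups to reductive groups.

\begin{thm}\label{heis}
Let $G\subset O(\h)$ be reductive.
\begin{itemize}
\item[(1)] An irreducible weak $M(1)$--module $M$ is irreducible over $M(1)^G$ if and only if $G_M=1$, the stabilizer $G_{\lambda_0}$ is finite, and $M$ is proper.
\item[(2)] $M(1,\bm\lambda)$ is irreducible over $M(1)^G$ if and only if $G_{\bm\lambda}=1$, the stabilizer $G_{\lambda_0}$ is finite, and the orbit $G\bm\lambda$ is closed in $\h^{r+1}$.
\end{itemize}
\end{thm}

\begin{proof}
(1) If $x\in\g_M$, then $(xa)(0)=[\xi_x,a(0)]=0$ for all $a$, so $x\lambda_0=0$. Conversely, let $x\lambda_0=0$, and let $\{a_i\}$ be an orthonormal basis of $\h$. The operator
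\[
\xi=\sum_{n\ge1}\frac1n\sum_i(xa_i)(-n)\,a_i(n)
\]
is well defined on $M$ and satisfies $[\xi,a(n)]=(xa)(n)$ for all $n\in\Z$. So $x\in\g_M$. Hence (b) holds exactly when $G_{\lambda_0}$ is finite. In that case the zero modes give a Whittaker datum satisfying (d). Now apply Theorem \ref{main1}.

(2) Let $\n$ be spanned by the modes $a(n)$ with $n\ge0$. This gives a Whittaker datum with $W=\C w$, and $R_\lambda$ is the coordinate ring of $\overline{G\bm\lambda}$. Since $g\circ M(1,\bm\lambda)\cong M(1,g\bm\lambda)$, we have $G_M=G_{\bm\lambda}$.

Let $U_-$ be the polynomial algebra of negative modes. The map $U_-\otimes R\to\cM$, $b\otimes f\mapsto b(fw)$, is injective, as one sees by evaluating at each point of $G$. For a subspace $\fa\subset R$ we have $A(\fa w)=U_-(R_\lambda\fa w)$, and this meets $Rw$ in $R_\lambda\fa w$. Hence $\cM$ is finitely generated exactly when $R$ is finite over $R_\lambda$. This means that $G\bm\lambda$ is closed and $G_{\bm\lambda}$ is finite. The result now follows from (1) and Theorem \ref{proper}.
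\end{proof}

\begin{rem}\label{sharp}
Each of (a), (b), (c) can fail while the other three conditions hold.
\begin{itemize}
\item For (a), take a finite group $G\ne1$ and $M=M(1)$.
\item For (b), take $\dim\h=2$, $G=SO(\h)$, and $\bm\lambda=(0,\lambda_1)$ with $(\lambda_1,\lambda_1)\ne0$.
\item For (c), take the same group and $\bm\lambda=(\lambda_0)$, with $\lambda_0\ne0$ isotropic.
\end{itemize}

Reductivity is also needed. Let $\h=\mathfrak{sl}_2$ with its Killing form and standard basis $e,H,f$. Take $G=\exp(\C\,\mathrm{ad}\,e)$ and $\bm\lambda=(H)$. The orbit $H+\C e$ is free and closed, so $M(1,\bm\lambda)$ satisfies (a)--(d). The operator $\mathrm{ad}\,H$ induces compatible gradings on $M(1)$ and $M(1,\bm\lambda)$, and degrees of both signs occur. The algebra $M(1)^G$ consists of highest weight vectors for $\mathfrak{sl}_2$, so it lies in degrees $\ge0$. The part of $M(1,\bm\lambda)$ of degree $\ge0$ is therefore a nonzero proper $M(1)^G$--submodule.
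\end{rem}

\section{A counterexample for an affine vertex operator algebra}

\begin{thm}\label{counter}
There are a simple vertex operator algebra $V$ with a faithful action of $G=\C^\times$ and an irreducible weak $V$--module $M$ that satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}, but is reducible over $V^G$.
\end{thm}

\begin{proof}
Let $\cP=\C[s,y^{\pm1}]$, with the derivation $f'=\partial_sf+y\partial_yf$, and put $p=s+y+y^{-1}$. Let $N=\cP u\oplus\cP u'$ be a free module of rank two. Define an operator $d$ on $N$ by
\[
d(au+bu')=(a'+bp)u+(a+b')u'.
\]
Then $d^2u=pu$, and
\begin{equation}\label{d2}
(d^2-p)(au+bu')=(a''+2b'p+bp')u+(2a'+b'')u'.
\end{equation}
The operators $d,s,1,y,y^{-1}$ span a Lie algebra $\fa$. The group $G$ acts on it by giving $y^{\pm1}$ weight $\pm1$ and $d,s,1$ weight $0$. Below, $\deg$ denotes the degree in $y$. Note that $\deg f'\le\deg f$, also for rational functions $f$.

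\emph{$N$ is irreducible over $\fa$.} A submodule of rank one over $\cP$ would span a $d$--stable line over $\C(s,y)$. Such a line is generated by a vector $u'+ru$ with $r^2=r'+p$. This equation is impossible by degrees, since $\deg p=1$. If a submodule $N'$ has rank two, then the annihilator of $N/N'$ is a nonzero ideal of $\cP$ stable under the derivation. The derivation is locally finite, and its eigenvectors are multiples of powers of $y$, which are units. So $N'=N$.

\emph{The vertex algebra.} The Lie algebra $\fq=\fa\ltimes\fa^*$ has a natural nondegenerate invariant form. Let $V=V^k(\fq)$ be its universal affine vertex algebra. In each degree the Shapovalov determinant is a polynomial in $k$. This polynomial is nonzero, because its leading term is the determinant for the abelian Lie algebra with the same form. So for all but countably many $k$, the algebra $V$ is simple and has a $G$--invariant Sugawara vector \cite{FS}. Fix such a $k$.

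The Zhu algebra of $V$ is $U(\fq)$ \cite{FZ}. Let $\fa^*$ act on $N$ by zero, and let $M$ be the irreducible admissible module with top level $N$. The operator $L(0)$ is a scalar on $N$, so $M$ is irreducible as a weak module. The subspace $N$ is the joint kernel of the positive modes of $\fq$. Hence all operators $\phi_t$ and $\xi_x$ preserve $N$.

\emph{Condition {\rm(a)}.} Suppose that $1\ne t\in G_M$, and write $\phi_tu=au+bu'\neq0$. Put $q=(t-1)y+(t^{-1}-1)y^{-1}$. Then $(d^2-p)\phi_tu=q\,\phi_tu$, so \eqref{d2} gives
\[
a''+2b'p+bp'=qa,\qquad 2a'+b''=qb.
\]
The second equation gives $\deg a\ge\deg b+1$, and in particular $a\ne0$. In the first equation, the left side then has degree at most $\deg a$, while the right side has degree $\deg a+1$. This is a contradiction.

\emph{Condition {\rm(b)}.} Suppose that an operator $\xi$ on $N$ commutes with $d$ and $s$ and satisfies $[\xi,y^{\pm1}]=\pm y^{\pm1}$. Write $\xi u=au+bu'$. Then $(d^2-p)\xi u=(y-y^{-1})u$. Eliminating $a$ from \eqref{d2} gives
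\[
-\tfrac12b'''+2pb'+p'b=y-y^{-1}.
\]
Let $b_n(s)y^n$ be the highest term of $b$. The coefficient of $y^{n+1}$ on the left is $2\partial_sb_n+(2n+1)b_n$, which is nonzero. So $n=0$. The same argument for the lowest term shows that $b\in\C[s]$. The coefficient of $y$ now gives $2\partial_sb+b=1$, so $b=1$. But then the left side is $p'=1+y-y^{-1}$, a contradiction.

\emph{Condition {\rm(c)}.} We have $\cM=M\otimes\C[t^{\pm1}]$. On $N\otimes\C[t^{\pm1}]$, the zero modes of $y$ and $y^{-1}$ are the operator $\hat y=y\otimes t^{-1}$ and its inverse. Moreover
\[
(d^2-s)(u\otimes t^j)=\hat y\,(u\otimes t^{j+1})+\hat y^{-1}(u\otimes t^{j-1}).
\]
So $u\otimes1$ and $u\otimes t$ generate all the vectors $u\otimes t^j$, and hence $\cM$. By Theorem \ref{proper}, $M$ is proper.

\emph{Reducibility.} The $V^G$--submodule generated by $u$ meets $N$ in $U(\fq)^Gu=\sum_{j\ge0}\C[s]\,d^ju$. Give $s^iy^ju$ height $2j$ and $s^iy^ju'$ height $2j+1$. The highest term of $d^{2j}u$ is $y^ju$, and that of $d^{2j+1}u$ is $y^ju'$. So every nonzero vector of $U(\fq)^Gu$ has a term of height $\ge0$. Therefore $y^{-1}u$ does not lie in the submodule generated by $u$.
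\end{proof}

\begin{thebibliography}{ALPY2}

\bibitem[ALPY1]{ALPY1} D. Adamovi\'c, C. H. Lam, V. Pedi\'c and N. Yu, On irreducibility of modules of Whittaker type for cyclic orbifold vertex algebras, \emph{J. Algebra} 539 (2019), 1--23.

\bibitem[ALPY2]{ALPY2} D. Adamovi\'c, C. H. Lam, V. Pedi\'c Tomi\'c and N. Yu, On irreducibility of modules of Whittaker type: twisted modules and nonabelian orbifolds, arXiv:2212.14137.

\bibitem[AP]{AP} D. Adamovi\'c and V. Pedi\'c Tomi\'c, Whittaker modules for $\widehat{\mathfrak{gl}}$ and $\mathcal W_{1+\infty}$--modules which are not tensor products, arXiv:2112.08725.

\bibitem[BNS]{BNS} R. Bieri, W. D. Neumann and R. Strebel, A geometric invariant of discrete groups, \emph{Invent. Math.} 90 (1987), 451--477.

\bibitem[BS]{BS} R. Bieri and R. Strebel, Valuations and finitely presented metabelian groups, \emph{Proc. London Math. Soc.} (3) 41 (1980), 439--464.

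\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Compact automorphism groups of vertex operator algebras, \emph{Int. Math. Res. Not.} (1996), 913--921.

\bibitem[DM]{DM} C. Dong and G. Mason, On quantum Galois theory, \emph{Duke Math. J.} 86 (1997), 305--321.

\bibitem[DRY1]{DRY1} C. Dong, L. Ren and C. Yang, Orbifold theory for vertex algebras and Galois correspondence, arXiv:2302.09474.

\bibitem[DRY2]{DRY2} C. Dong, L. Ren and C. Yang, Hopf actions on vertex algebras, arXiv:2310.08506.

\bibitem[DY]{DY} C. Dong and G. Yamskulna, Vertex operator algebras, generalized doubles and dual pairs, arXiv:math/0006005.

\bibitem[FS]{FS} J. M. Figueroa-O'Farrill and S. Stanciu, Nonsemisimple Sugawara constructions, \emph{Phys. Lett. B} 327 (1994), 40--46.

\bibitem[FZ]{FZ} I. B. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, \emph{Duke Math. J.} 66 (1992), 123--168.

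\bibitem[F]{F} K. R. Fuller, Density and equivalence, \emph{J. Algebra} 29 (1974), 528--550.

\bibitem[Li]{Li} H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, \emph{Contemp. Math.} 193 (1996), 203--236.

\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

\bibitem[MT]{MT} M. Miyamoto and K. Tanabe, Uniform product of $A_{g,n}(V)$ for an orbifold model $V$ and $G$-twisted Zhu algebra, \emph{J. Algebra} 274 (2004), 80--96.

\bibitem[S]{S} M. E. Sweedler, \emph{Hopf Algebras}, Benjamin, New York, 1969.

\bibitem[T]{T} K. Tanabe, A Schur--Weyl type duality for twisted weak modules over a vertex algebra, arXiv:2303.15692.

\bibitem[Z]{Z} J. Zelmanowitz, Weakly primitive rings, \emph{Comm. Algebra} 9 (1981), 23--45.

\end{thebibliography}

\end{document}
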